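\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Q}{{\sf Q}}
\newcommand{\K}{\mathbb K}
\newcommand{\zs}{\mathbb Z}
\newcommand{\qs}{\mathbb Q}
\newcommand{\cs}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\tPhi}{\widetilde\Phi}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}
\title[Planar Eulerian orientations with fixed weights]{Differential transcendence of planar Eulerian orientations with fixed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q(t,\om,v)$ count quartic planar Eulerian orientations by vertices, alternating vertices and clockwise faces. Bousquet-M\'elou and Elvey Price computed this series on the lines $\om=0$, $\om=1$ and $v=1$, where it is differentially algebraic. We prove a converse for individual numerical weights. For all rational $\om\notin\{-2,-1,2\}$ and all rational $v>0$, the series is differentially algebraic in $t$ only on these three lines. For the three remaining values of $\om$, it is differentially transcendental when $v$ has an even numerator. Moreover, it is differentially transcendental for every complex $v\ne0,1$, unless $\om$ lies in a set of algebraic integers with finitely many elements of each degree. The proofs use real, complex and $p$-adic continuation to reach a region where small divisors appear.
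\end{abstract}
\maketitle

\section{Introduction}

Many families of planar maps have algebraic generating functions. When the maps carry a model of statistical mechanics, algebraicity is usually lost. The series often remain \emph{D-algebraic}, meaning that they satisfy a polynomial differential equation; the Potts model is a typical example~\cite{BBM}. This paper asks how far this property extends for \emph{Eulerian orientations}, in which every vertex has equal in- and out-degree.

The problem of counting them was posed in~\cite{BBDP} and solved in~\cite{BE20}. On quartic maps, a weight $\om$ per alternating vertex gives the six-vertex model, which is solved by theta functions~\cite{Kostov,EZ}. Bousquet-M\'elou and Elvey Price~\cite{BE25} added a weight $v$ per clockwise face. With $t$ counting vertices, their generating function starts
\[
\Q=v(\om v+\om+2)\,t+v(2\om^2v^2+5\om^2v+2\om^2+8\om v+8\om+2v+8)\,t^2+\cdots.
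\]
Their main results~\cite[Thms.~1.1--1.3]{BE25} determine $\Q$ when $\om=0$, $\om=1$ or $v=1$, and show that it is D-algebraic in these cases. Bijections have since been found for $\om=0$ and $\om=1$~\cite{Budd,ADS}. For other weights, \cite{BE25} arrives at a non-linear difference equation and leaves it open.

Here we fix \emph{numbers} $\om$ and $v$, and ask whether the resulting series in $t$ is D-algebraic. If it is not, we call it \emph{D-transcendental}. D-transcendence for indeterminate weights would not settle this question at any rational point, since a specialisation may satisfy new equations.

\begin{Theorem}\label{thm:rat}
Let $\om$ and $v>0$ be rational numbers. If $\om\in\{-2,-1,2\}$, assume that the numerator of $v$, in lowest terms, is even. Then $\Q(t,\om,v)$ is D-algebraic if and only if $\om=0$, $\om=1$ or $v=1$.
\end{Theorem}

For instance, the integer series $\Q(t,2,2)=16t+280t^2+\cdots$ and $\Q(t,3,2)=22t+528t^2+\cdots$ are D-transcendental. Our second result deals with complex weights. Note that $\Q=0$ when $v=0$.

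\begin{Theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for $\om,v\in\cs\setminus\{0,1\}$, the series $\Q(t,\om,v)$ is D-transcendental in each of the following cases:
\begin{itemize}
\item[(a)] $\om$ is not an algebraic integer, or has a conjugate of modulus larger than $C_0$;
\item[(b)] $\om$ is real, $|\om|>2$ and $0<v<1$;
\item[(c)] $|v|<1$ and $|\om(\om-1)|<1$ for some ultrametric absolute value on $\cs$;
\item[(d)] $v$ is rational, $1/v\notin\zs$, and $\om\notin2\cos(\pi\qs)$.
\end{itemize}
\end{Theorem}

Case (a) puts no further condition on $v$, and leaves out only finitely many $\om$ of each degree.

Theorem~\ref{thm:rat} follows. The ``if'' part is~\cite{BE25}: a differential equation in $t$ with a parameter can be specialised once it has been divided by its content. Conversely, assume $\om\neq0,1$ and $v\ne1$. If $\om\notin\zs$, apply (a). If $\om\in\zs$ and $|\om|\ge3$, apply (b) or (d). If $\om\in\{-2,-1,2\}$, apply (c) with a $2$-adic absolute value.

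We expect the three lines and $v=0$ to be the only D-algebraic cases in $\cs^2$, but we do not prove this. Among non-negative rational weights, the only undecided ones have $\om=2$ and $v\neq1$ with an odd numerator.

Let us describe the method. The series $\Q$ has coefficients in $\zs[\om,v]$, so its denominators give no information. However, it has a \emph{companion series} $\tPhi$, which should be thought of as its expansion at $t=0$ on another sheet. The denominators of $\tPhi$ involve all the numbers $\mu^n-1$, where $\mu+1/\mu=-\om$, and they rule out a differential equation. In cases (a), (b) and (d) we carry a hypothetical equation from $\Q$ to $\tPhi$ by analytic continuation. In case (c) we locate infinitely many ultrametric singularities of $\Q$ itself.

Poles at roots of unity have long served as an obstruction to solvability~\cite{GE,Rech}. For the Ising model, D-transcendence has recently been derived from poles of coefficients~\cite{LLQS} and from Galois conjugation and valuations~\cite{LT}. Our starting point is the difference equation of~\cite[App.~B]{BE25}. We treat it with classical tools of Hamiltonian dynamics: Lindstedt series, Birkhoff normal forms~\cite{SM} and Melnikov's method.

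\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:param} gives two parametrisations of $\Q$ and defines $\tPhi$. In Section~\ref{sec:res} we study the poles at roots of unity and prove that $\tPhi$ is D-transcendental. Cases (a) and (b) are proved in Sections~\ref{sec:a} and~\ref{sec:b}, and cases (c) and (d) in Section~\ref{sec:cd}. Section~\ref{sec:final} discusses what remains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential equations}
D-algebraicity does not depend on the field of constants. It is preserved by automorphisms of this field, and by rational changes of variable and rational affine changes of function. We always choose an equation $\Pol=0$ of minimal order $d$, and then of minimal degree. Its \emph{separant}, the derivative of $\Pol$ with respect to the $d$th derivative of the unknown, does not vanish at the solution. When the variable and the function both depend on a parameter, derivatives are computed by the chain rule. The equation then persists under analytic continuation in this parameter.

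The next lemma goes back to Hurwitz; see~\cite[Sec.~1]{KR} for a recent account.

\begin{Lemma}\label{lem:hurwitz}
Let $\sum z_j\tau^j\in\cs[[\tau]]$ be D-algebraic. There are an integer $e$, a finitely generated ring $A\subset\cs$ and a non-zero polynomial $L$ over $A$ such that, for $j>e$, the number $L(j)z_j$ is an $A$-linear combination of products $z_{i_1}\cdots z_{i_k}$ with all indices less than $j$ and $i_1+\cdots+i_k\le j+e$.
\end{Lemma}
\begin{proof}
Write the equation with the derivation $\tau\,d/d\tau$. Let $e$ be the least valuation in $\tau$ of the coefficients of the linearised equation. Expand $\Pol$ around $\sum_{i<j}z_i\tau^i$ and extract the coefficient of $\tau^{j+e}$.
\end{proof}

\subsection{Ultrametric norms}
An ultrametric absolute value on a subfield of $\cs$ extends to $\cs$. We denote the completion by $\K$ and its valuation ring by $\cO$. A \emph{residue disc} is a set $|q-a|<1$ with $a\in\cO$. Given such a centre $a$ and $0<\rho\le1$, the norm $\|\sum c_i(q-a)^i\|_\rho=\max|c_i|\rho^i$ extends multiplicatively to $\K(q)$, and $\|R'\|_\rho\le\|R\|_\rho/\rho$. If $\zeta$ runs over the poles of $R$ in the residue disc of $a$, with multiplicity, then
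\begin{equation}\label{mono}
\rho\mapsto\|R\|_\rho\prod_\zeta\max(\rho,|a-\zeta|)\quad\text{is non-decreasing.}
\end{equation}
The \emph{Gauss norm} $\|\cdot\|_1$ does not depend on $a$. If $R$ has no pole in $|q|<1$, it is the supremum of the absolute values of the Taylor coefficients at $0$.

\subsection{The difference equation}
Our only combinatorial input is the following.

\begin{Proposition}[{\cite[Prop.~1.4]{BE25}}]\label{prop:BE}
Exactly one series $M(x)\in t\qs(\om,v)((x))[[t]]$ satisfies $[x^{-1}]M=tv$ and $M(M(x))=x$, and is such that $(xM-t(v-1))(1-\om x-M)$ has no negative power of $x$. For this series, $[x^{-2}]M=t^2(\Q+v)$.
\end{Proposition}

We use the equation of~\cite[App.~B]{BE25} in the homogeneous form
\begin{equation}\label{E}
\chi(qw)+\om\chi(w)+\chi(w/q)=s+\frac{u}{\chi(w)},
\end{equation}
and attach to a solution the quantities
\[
I=[w^0]\,\chi(qw)\,w\chi'(w),\qquad Y=[w^0]\,\chi(qw)\chi(w)\,w\chi'(w).
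\]
Multiplying $\chi$ by $c$ multiplies $s,u,I,Y$ by $c,c^2,c^2,c^3$. Throughout, we write
\[
\lambda=\frac v{v-1},\qquad P_n=1+\om q^n+q^{2n},\qquad \delta(q)=q+\frac1q+\om,\qquad g(q)=\frac{\delta(q)}{q^{-1}-q},
\]
and $\mu$ denotes a root of $\delta$.

\section{Two parametrisations of $\Q$}\label{sec:param}

\subsection{Expansion at the origin}
Let $\mathbb A=\zs[\om][[q,r]]$ and $\mathbb B=\mathbb A[[z,\bar z]]/(z\bar z-qr)$. For $f(z)=\sum_{n\ge1}f_nz^n\in\mathbb A[[z]]$ with $f_1=1$, define $\chi$ and $E$ by
\[
\chi(z)=f(z)+f(\bar z)-f(q)-f(r)=(z+\bar z-q-r)E(z).
\]
Explicitly, $E=\sum_nf_n\sum_{0\le i,j<n}q^ir^jz^{n-1-i-j}$, which is a unit of $\mathbb B$. Put $E_*=E(q)=E(r)$, and define $k_n,a_n\in\mathbb A$ by
\[
\frac{1/E-1/E_*}{z+\bar z-q-r}=k_0+\sum_{n\ge1}k_n(z^n+\bar z^n),\qquad a_n=1+(r-q)q^nE_*k_n.
\]
The system
\begin{equation}\label{fn}
f_n=\frac{P_1}{P_n}\cdot\frac{a_n}{a_1}\qquad(n\ge2)
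\end{equation}
is a contraction for the $(q,r)$-adic topology, and from now on $f$ is its solution. Set $\sigma=P_1/a_1$ and
\begin{gather*}
u=(r-q)E_*\sigma,\qquad s=-(2+\om)(f(q)+f(r))-\sigma-uk_0,\\
I=\sum_{n\ge1}nf_n^2r^n(1-q^{2n}),\qquad Y=\sum_{n\ge1}\frac n2f_nr^n(1-q^{2n})\,[z^n]\chi^2.
\end{gather*}
Then $P_nf_n=\sigma+uq^nk_n$ for $n\ge1$, and
\[
\frac u\chi=\sigma\Big(1+\frac z{q-z}+\frac r{z-r}\Big)+uk_0+u\sum_{n\ge1}k_n(z^n+\bar z^n).
\]
Expanding the two fractions in $z/q$ and $r/z$, we see that $\chi$ solves~\eqref{E}. The series $I$ and $Y$ are the associated quantities.

\begin{Proposition}\label{prop:origin}
The series $\Q$ is given parametrically by
\begin{equation}\label{param}
t=\frac{I-u}{s^2},\qquad tv=\frac I{s^2},\qquad t^2(\Q+v)=\frac Y{s^3}.
\end{equation}
\end{Proposition}
\begin{proof}
At $q=0$ we have $f_n=1$ and $I=u=r/(1-r)^2$. Hence $(I-u)/q$, $I/r$ and $-s$ lie in $\mathbb A$ and have constant term $1$. The first two equations thus define $q$ and $r$ as $t$ and $tv$ times units.

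We work in $\qs(\om,v)[[z,t/z]]$. There, $x:=\chi/s=z(1-q/z)(1-r/z)E/s$ is $z$ times a unit, so this ring equals $\qs(\om,v)[[x,t/x]]$. The involution $z\mapsto r/z$ fixes $t$ and sends $\chi$ to $\chi_+:=\chi(qz)$. Write $\chi_+/s=M(x)$. Then $M$ is a multiple of $t/x$, and $M(M(x))=x$. Changing variables in the residues gives $[x^{-1}]M=I/s^2$ and $[x^{-2}]M=Y/s^3$.

It remains to check the last condition of Proposition~\ref{prop:BE}. Since $q^{-n}f_n=\sigma q^{-n}+uk_n-(\om+q^n)f_n$, we have $\chi_+\in\sigma r/(z-r)+\mathbb B$. Let $\chi_-$ be its image under $z\leftrightarrow\bar z$. Then $\chi_++\om\chi+\chi_-=s+u/\chi$, so that
\[
\chi\cdot(\chi\chi_+-u)(s-\om\chi-\chi_+)=(\chi\chi_+-u)(\chi\chi_--u).
\]
Now $\chi\chi_+\in\sigma(r-\bar z)E+\chi\mathbb B$ takes the value $u$ at $(z,\bar z)=(r,q)$. The right-hand side is therefore a symmetric element of $\mathbb B$ that vanishes at this point. The symmetric elements form the ring $\mathbb A[[z+\bar z]]=\mathbb A[[x]]$, so the right-hand side lies in $x\mathbb A[[x]]$. Dividing by $\chi=sx$ gives the required condition.
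\end{proof}

As a check, the expansions
\begin{align*}
I&=r(1+2r+\cdots),&u&=(r-q)(1+(2+\om)q+2r+\cdots),\\
s&=-1-(3+2\om)q-(1+\om)r+\cdots,&Y&=-qr(1+q+(1-\om)r+\cdots)
\end{align*}
give back $\Q=v(\om v+\om+2)t+\cdots$. For a numerical $v\neq 1$, the parameters move on the curve
\[
\Gamma:\quad I=\lambda u .
\]
It is smooth at the origin, where $t$ is a local coordinate.

\begin{Lemma}\label{lem:conv}
Write $\alpha=\om q$ and $\beta=\om r$.
\begin{itemize}
\item[(i)] If $|\om|>1$ in $\K$, the series $f(q),s,u,I,Y$ converge for $|\alpha|,|\beta|\le1$. The series $\om I$ and $\om u$ have coefficients in $\cO$ and reduce to $\beta$ and $(\beta-\alpha)(1+\alpha)$.
\item[(ii)] For the usual absolute value, these series converge near the origin. Given $R$, they converge for $|\alpha|,|\beta|\le R$ when $|\om|$ is large. As $\om\to\infty$, we have $\om I\to\beta$ and $\om u\to(\beta-\alpha)(1+\alpha)$ uniformly there.
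\end{itemize}
\end{Lemma}
\begin{proof}
(i) On this polydisc $|P_1/P_n|\le1$. Moreover $E_*$ and $k_n$ are series in $q,r$ whose coefficients are integer polynomials in the $f_i$. So~\eqref{fn} is a contraction on sequences of convergent series of norm at most $1$. The reductions follow from the formulas for $u$ and $I$.

(ii) Given $C\ge2$, choose $\rho>0$ with $\sum_{n\ge2}Cn^2\rho^{n-1}\le1/2$. If $|f_n|\le C$ for all $n$ and $|q|,|r|\le\rho/2$, then $|E-1|\le1/2$ for $|z|,|\bar z|\le\rho$. Cauchy's formula gives $k_n=O(\rho^{-n})$, so $a_n=1+O(|q|+|r|)$ uniformly in $n$. Hence the iteration~\eqref{fn} preserves the bound $C$, provided that $|P_1/P_n|\le C/2$ and that $q,r$ are small in terms of $C$. The iterates then converge by Montel's theorem. This applies near the origin with $C=4$, and on the stated polydisc with $C=4(1+R)$.
\end{proof}

\subsection{Expansion around a fixed point}\label{sec:lind}
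Now scale~\eqref{E} so that the constant $1$ is a solution, that is, $u=-D$ and $s=2+\om+D$. With $\chi=1+y$, it becomes
\begin{equation}\label{Ey}
y(qw)+y(w/q)+(\om-D)y(w)=-D\,\frac{y^2}{1+y}.
\end{equation}
We look for $D$ and $y=\sum_{n\in\zs}y_nw^n$ as series in $\ep$, with $y_{\pm1}=\ep$ and all other $y_n$ in $O(\ep^2)$. Let $H_n=[w^n]\,y^2/(1+y)$ and
\[
d_n=q^n+q^{-n}-q-q^{-1}=q^{-n}(1-q^{n-1})(1-q^{n+1}).
\]
The coefficients of $w^n$, for $n\ne-1$, give
\begin{equation}\label{lind}
D=\delta(q)\Theta,\qquad\Theta=\frac1{1-H_1/\ep},\qquad y_n=\frac{\delta(q)}{d_n}\big((\Theta-1)y_n-\Theta H_n\big)\quad(n\ne\pm1).
\end{equation}
This system has a unique solution. It satisfies $y_{-n}=y_n$, so the equation for $n=-1$ holds too. By induction, the coefficients of $\ep^k$ in $y/\ep$ and $\Theta$ are integer polynomials of degree at most $k$ in the $\delta/d_n$.

Let $\cR=\zs[\om,q,(1-q^n)^{-1}:n\ge1]$. Then $y_0,\Theta\in\cR[[\ep^2]]$, and $y_n\in q^{n-1}\ep^n\cR[[\ep^2]]$ for $n\ge1$. Hence $I/(q^{-1}-q)$ and $Y/(q^{-1}-q)$ both lie in $\ep^2+\ep^4\cR[[\ep^2]]$. By Hensel's lemma, there is a unique $\ka\in q+q\ep^2\cR[[\ep^2]]$ with $\delta(\ka)=D$. We take $\ka$ and $\nu=I/(\ka^{-1}-\ka)$ as new variables. Since $\cR$ is stable under the operators $\partial_q^k/k!$, we obtain
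\begin{equation}\label{Psi}
\frac Y{\ka^{-1}-\ka}=\Psi(\ka,\nu)=\sum_{k\ge1}\Psi_k(\ka)\nu^k=\nu+\frac{\ka\,\delta(\ka)}{(1-\ka)^2}\,\nu^2+\cdots,\qquad\Psi_k\in\cR .
\end{equation}
The condition $I=\lambda u$ now reads $\nu=-\lambda g(\ka)$. This leads us to define
\begin{equation}\label{Phi}
\Phi=\sum_{k\ge1}\Psi_k(\ka)\big(-\lambda g(\ka)\big)^k .
\end{equation}

\begin{Proposition}\label{prop:fixed}
The following parametrisation holds in $\zs[\om][[\ka,v]]$:
\begin{equation}\label{param2}
t=\frac{\delta(\ka)}{(1-v)(2+\om+\delta(\ka))^2},\qquad t^2(\Q+v)=\frac{\ka^{-1}-\ka}{(2+\om+\delta(\ka))^3}\,\Phi .
\end{equation}
\end{Proposition}
\begin{proof}
Take the solution of the previous subsection, and let $x_0$ be the root of $(2+\om)x_0^2=sx_0+u$ that vanishes at the origin. At $r=0$, setting $z=0$ in~\eqref{E} shows that $x_0=-f(q)$. Put $r=qb^2$ and $z=qbw$. Then $x_0/q$ is a unit of $\zs[\om][[q,b]]$, and $\chi/x_0-1$ solves~\eqref{lind} with $\ep=qb/x_0$. By uniqueness, the series $u,I,Y$ of Proposition~\ref{prop:origin} satisfy
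\begin{equation}\label{link}
Y=x_0^3(\ka^{-1}-\ka)\Psi(\ka,\nu),\quad\text{where}\quad\delta(\ka)=-\frac u{x_0^2},\quad\nu=\frac I{x_0^2(\ka^{-1}-\ka)},
\end{equation}
and $\ka=q$ at $r=0$. Substitute this in~\eqref{param}.
\end{proof}

If $\om\ne\pm2$, then $g(\mu)=0$. If moreover $\om\notin2\cos(\pi\qs)$, then $\mu$ is not a root of unity, and no $\Psi_k$ has a pole at $\mu$. So~\eqref{Phi} also defines a series $\tPhi\in\cs[[\ka-\mu]]$. This is the \emph{companion series}.

\section{Resonances}\label{sec:res}

In this section $\zeta$ is a root of unity of order $n\ge3$, and $\Lambda=\zs[\om,\zeta,1/n][[\ka-\zeta]]$, with $\om$ an indeterminate. Note that $1-\ka^j$ is a unit of $\Lambda$ unless $n$ divides $j$.

\subsection{A normal form}
Write $\delta=\delta(\ka)$. Equation~\eqref{Ey} says that the area-preserving map
\[
T(\mathsf x,\mathsf y)=\Big(\mathsf y,\ (\ka+\ka^{-1})\mathsf y-\mathsf x-\frac{\delta\,\mathsf y^2}{1+\mathsf y}\Big)
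\]
acts on the curve $(\mathsf x,\mathsf y)=(y(w),y(qw))$ by $w\mapsto qw$. Its linear part is $(\xi,\eta)\mapsto(\ka\xi,\eta/\ka)$ in the coordinates given by $\mathsf x=\xi+\eta$, $\mathsf y=\ka\xi+\eta/\ka$.

After an area-preserving change of coordinates over $\Lambda$, tangent to the identity and trivial modulo $\delta$, the map $T$ commutes with $(\xi,\eta)\mapsto(\zeta\xi,\eta/\zeta)$. This is Birkhoff's construction; let us check that it creates no denominator. The non-commuting terms of lowest degree, composed with the inverse of the linear part, form a vector field without divergence. To remove them, one divides its components of each weight $j$ by a unit of the form $\ka^{\pm j}-1$. This gives a field $(S_\eta,-S_\xi)$ with coefficients in $\delta\Lambda$. The equations $\xi'=\xi+S_\eta(\xi,\eta')$, $\eta'=\eta-S_\xi(\xi,\eta')$ then define an area-preserving change over $\Lambda$, and we iterate.

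We still call the new coordinates $\xi,\eta$. We put $J=\xi\eta$ and view all series as functions of $J$ and $\xi$. Let $O_d$ denote terms of degree at least $d$, where $\deg\xi=1$ and $\deg J=2$. Then $T$ reads
\begin{equation}\label{nf}
J\mapsto J+F,\quad\xi\mapsto\xi\,(\hat q(J)+G),\qquad F=\phi_+(J)\xi^n+\phi_-(J)\eta^n+O_{2n-2},\quad G=O_{n-2}.
\end{equation}
Here $F$ and $G$ only involve powers of $\xi^{\pm n}$, and $[\xi^0]G=0$, $\hat q(0)=\ka$. The only point that needs proof is $[\xi^0]F=O_{2n-2}$. It holds because $T$ preserves the residue of $J\,d\xi/\xi$, which gives $[\xi^0]F=-[\xi^0]\,F\,\xi\partial_\xi\log(\hat q+G)$.

Let $\Pi(w)=w+\sum_{k\ge2}\Pi_kw^k$ be the solution of~\eqref{Ey} with $q=\ka$ and $D=\delta$, so that $d_k\Pi_k=-\delta\,[w^k]\,\Pi^2/(1+\Pi)$. The value of $d_{n-1}\Pi_{n-1}$ at $\ka=\zeta$ is a polynomial in $\delta(\zeta)$ over $\zs[\zeta,1/n]$. We denote it by $c_n$. The recurrence shows that
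\begin{equation}\label{cn}
c_n=(-1)^n\delta(\zeta)+O(\delta(\zeta)^2).
\end{equation}

\begin{Lemma}\label{lem:structure}
Let $N=\lceil3n/2\rceil-1$ and $\Delta=\hat q(\nu)^n-1$. There are $W_0,W_1,h\in\Lambda[[\nu]]$ such that
\begin{equation}\label{structure}
\Psi\equiv W_0+\frac{\nu^nW_1}{\Delta}-\frac{\nu^n\hat q^{\,n}h\,\phi_+\phi_-}{\Delta^2}\pmod{\nu^N},
\end{equation}
where $\hat q$ and $\phi_\pm$ are taken at $J=\nu$. The series $h$, $\phi_\pm$ and $\hat q-\ka$ are multiples of $\delta$, and $h\equiv\partial_\nu^2\Psi$ modulo $\nu^{n-2}$. At $\ka=\zeta$ and $\nu=0$, we have $\phi_\pm=\pm c_n/(\zeta^{-1}-\zeta)$.
\end{Lemma}
\begin{proof}
We have $d\mathsf y\wedge d\mathsf x=(\ka^{-1}-\ka)\,dJ\wedge d\xi/\xi$, and exact forms have no residue. Hence the curve of Section~\ref{sec:lind} is a graph $J=\nu+j(\xi)$ with $[\xi^0]j=0$, and
\[
\Psi=[\xi^0]\int_0^{\nu+j(\xi)}x(J,\xi)\,dJ,\qquad x:=1+\mathsf x .
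\]
Give $\nu$ degree $2$. The invariance of the curve reads $j(\xi(\hat q+G))-j(\xi)=F$. Solving it degree by degree, we find that $j$ only involves powers of $\xi^{\pm n}$, and that
\[
j=\frac{\phi_+(\nu)\,\xi^n}{\hat q(\nu)^n-1}+\frac{\phi_-(\nu)\,(\nu/\xi)^n}{\hat q(\nu)^{-n}-1}+O_{2n-2}.
\]
So only the powers of $\xi^{\pm n}$ in $x$ contribute. Write their sum as $\bar x(J)+x_+(J)\xi^n+x_-(J)\eta^n+O_{2n}$. Taylor's formula in $j$ gives~\eqref{structure} with an error $O_{3n-2}$, and with
\[
W_0=\int_0^\nu\bar x\,dJ,\qquad W_1=x_-\phi_+-\hat q^{\,n}x_+\phi_-,\qquad h=\bar x'.
\]

It is not yet clear that $W_0$ is defined over $\Lambda$. But we have shown that $\Psi_k$ has no pole at roots of unity of order larger than $\max(k,2)$. As $\Psi_k\in\cR$, Gauss's lemma gives $\Psi_k\in\Lambda[1/(\ka-\zeta)]$ for $k<2n$. By~\eqref{structure}, the first $N$ coefficients of $W_0$ lie in this ring. They have no pole, so they lie in $\Lambda$. We discard the others.

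Finally, in normal coordinates the curve $(\Pi(w),\Pi(\ka w))$ is
\[
\xi=w+O(w^n),\qquad\eta=\frac{\phi_+(0)}{\ka^n-1}\,w^{n-1}+O(w^n).
\]
Thus $\Pi_{n-1}-\phi_+(0)/(\ka^n-1)$ is regular at $\zeta$, and multiplying by $d_{n-1}$ gives the value of $\phi_+$. The curve $(\Pi(w),\Pi(w/\ka))$ gives that of $\phi_-$ in the same way.
\end{proof}

\subsection{Orders of the poles}
\begin{Lemma}\label{lem:order}
If $n\ge4$, the coefficients of $\ep^k$ in $y/\ep$ and $\Theta$ have a pole of order at most $2k/n$ at $q=\zeta$.
\end{Lemma}
\begin{proof}
Let $\cS$ be the ring of series in $\ep$ over $\cs(\om)((q-\zeta))[w^{\pm1}]$ that obey this bound. It contains $\ep^{n-2}/(q-\zeta)$ and $\ep^n/(q-\zeta)^2$. Multiply $\ep$ and $w$ by suitable series $1+O(\ep)$, so that the curve becomes $J=\ep^2(1+a)$, $\xi=\ep we^{b}$, where $a,b=O(\ep)$ have no constant term in $w$. By~\eqref{nf},
\[
a(qw)-a(w)=\ep^{-2}F,\qquad b(qw)-b(w)=\log\frac{\hat q(J)+G}q .
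\]
We claim that $a\in\ep^{n-2}(q-\zeta)^{-1}\cS$ and $b,\ka\in\cS$, and argue by induction on the order in $\ep$. The induction hypothesis shows that, to the next order, $\ep^{-2}F$ and $G$ lie in $\ep^{n-2}\cS$, and that the part of $\hat q(J)$ depending on $w$ lies in $\ep^n(q-\zeta)^{-1}\cS$. Solving for $a$ and $b$ divides by factors $q^i-1$, whose zeros are simple. The constant term of the second equation determines $\ka$ with no division. This proves the claim, and so $y/\ep\in\cS$.

To return to the original normalisation, we take $\sqrt{y_1y_{-1}}$ as the new $\ep$ and rescale $w$ by $\sqrt{y_1/y_{-1}}$. These substitutions and their inverses preserve $\cS$. The bound for $\Theta$ follows from~\eqref{lind}.
\end{proof}

\subsection{The companion series}
\begin{Proposition}\label{prop:companion}
If $\om\notin2\cos(\pi\qs)$ and $v\neq0,1$, then $\tPhi$ is D-transcendental.
\end{Proposition}
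\begin{proof}
Write $\tau=\ka-\mu$ and $\tPhi=\sum z_j\tau^j$. Assume that $\tPhi$ is D-algebraic, and apply Lemma~\ref{lem:hurwitz}. Take $n_0$ large in terms of $e$ and $\deg L$. Enlarge $A$ so that the following are units: $\mu$, $\lambda$, $n_0!$, the leading coefficient of $L$, and $\mu^i-1$ for $1\le i\le n_0$. Let $\mathfrak m$ be a maximal ideal of $A$. The field $A/\mathfrak m$ is finite, of characteristic $p>n_0$, and $\mu$ has some order $n>n_0$ in it, prime to $p$. The Noetherian local domain $A_{\mathfrak m}$ is dominated by a discrete valuation ring. This gives an absolute value that is at most $1$ on $A$, and a root of unity $\zeta$ of order $n$ with $0<\theta:=|\mu-\zeta|<1$.

Map $\Lambda$ to $\cO[[\tau]]$ and set $\nu=-\lambda g$ in~\eqref{structure}. Both $\delta$ and $\nu$ are $\tau$ times a unit. So are $h$ and $\phi_\pm$, by Lemma~\ref{lem:structure}, \eqref{Psi} and~\eqref{cn}. Since $\Delta=\mu^n-1+n\mu^{n-1}\tau+O(\tau^2)$, it is $\tau-\tau_*$ times a unit, with $|\tau_*|=\theta$. Therefore $|z_j|\le1$ for $j<n$, and
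\[
\tPhi\equiv\Phi_0+\frac{c'}{\tau-\tau_*}+\frac c{(\tau-\tau_*)^2}\pmod{\tau^N},\qquad\Phi_0\in\cO[[\tau]],\quad|c|=\theta^{n+3}.
\]
So $z_j\in\tau_*^{-j-2}\big((j+1)c-c'\tau_*\big)+\cO$ for $j<N$. With $\gamma=\max(|c|,|c'\tau_*|)$, this gives $|z_j|\le\max(1,\gamma\theta^{-j-2})$. For $n+2\le j<N$ we even have $|z_j|=\gamma\theta^{-j-2}>1$, except for $j$ in at most one class modulo $p$.

For such a non-exceptional $j$, the coefficient $z_j$ is strictly larger than all earlier ones. As $j+e<2n$, each product in Lemma~\ref{lem:hurwitz} has at most one factor outside $\cO$. Hence $|L(j)|<1$. Letting $j$ run from $n+2$ to $n+3+\deg L$, we find more than $\deg L$ distinct roots of $L$ modulo $\mathfrak m$, a contradiction.
\end{proof}

\section{Large values of $\om$: proof of (a)}\label{sec:a}

Let $\mu$ be the small root of $\delta$. In the coordinates $(q,r)$, the curve $\Gamma$ contains $O=(0,0)$ and $O'=(\mu,0)$. Both points lie in the domains of Lemma~\ref{lem:conv} (with $R\ge2$ and $\om$ large in the complex case).

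We first identify the germ at $O'$. At $q=\mu$ we have $P_1=0$, so that $f(z)=z$ and $u=0$. At $O'$ we thus have $x_0=-\mu$ and $s=(2+\om)x_0$, and the equations defining $x_0$ and $\ka$ have simple roots. The coefficient of each power of $r$ in~\eqref{link} is an identity between meromorphic functions of $q$, so it remains valid at $q=\mu$. It follows that $\ka-\mu$ and $\nu$ are formal coordinates at $O'$. Along $\Gamma$, the functions $t$ and $\Q$ defined by~\eqref{param} are given there by~\eqref{param2}, with $\tPhi$ in place of $\Phi$. By Proposition~\ref{prop:companion}, it suffices to show that $O$ and $O'$ lie on the same irreducible component of $\Gamma$.

By Lemma~\ref{lem:conv}, the curve $\Gamma$ is close to a member of the pencil
\[
\beta=\bar\lambda\,(\beta-\alpha)(1+\alpha),\qquad\bar\lambda\in\mathbb P^1.
\]
The points $O$ and $O'$ become $(0,0)$ and $(-1,0)$, at which all members are smooth. For $\bar\lambda\ne1,\infty$, the member is a line or a smooth conic. For $\bar\lambda=1$ it is $\alpha(1+\alpha-\beta)=0$, with a node at $(0,1)$. For $\bar\lambda=\infty$ it is $(\beta-\alpha)(1+\alpha)=0$, with a node at $(-1,-1)$.

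Near these nodes $I\ne0$, and we write the equation of $\Gamma$ as $(I-u)/I=1/v$ and $u/I=1/\lambda$, respectively. Recall that $\alpha$ divides $I-u$ exactly, and that $\beta-\alpha$ divides $u$ exactly. So in both cases the equation takes the form
\begin{equation}\label{node}
XX'=c,\qquad c\ne0,
\end{equation}
in local coordinates $X,X'$. Hence $\Gamma$ is smooth near the node. This is where the argument would fail for $v=1$.

Assume that $\om$ is not an algebraic integer. Then $|\om|>1$ for some ultrametric absolute value. The Tate algebra $\K\langle\alpha,\beta\rangle$ of series converging on the closed unit polydisc is Noetherian and factorial~\cite[Sec.~5.2]{BGR}. Once normalised, $I-\lambda u$ reduces to a member of the pencil. If it had a proper factorisation, the two factors would reduce to the two lines of a nodal member. By Hensel's lemma they would have a common zero above the node, contradicting~\eqref{node}. So $\K\langle\alpha,\beta\rangle/(I-\lambda u)$ is a domain. It embeds in its completions at $O$ and $O'$, and its fraction field is stable under $d/dt$. A differential equation valid at $O$ is therefore valid at $O'$.

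For the second statement, an automorphism of $\cs$ lets us assume that $\om$ itself is large. We claim that $O$ and $O'$ are then joined by a path of smooth points of $\Gamma$, whatever $v\neq0,1$. Otherwise, take counterexamples with $\om\to\infty$ and $\lambda\to\bar\lambda\in\mathbb P^1$. Join the two points on the limit curve by a path that crosses the node at most once, and choose $R$ so that the polydisc contains this path in its interior. Away from the node, the path lifts to $\Gamma$ by the implicit function theorem. Near the node, \eqref{node} is a connected annulus which joins the two pieces. This contradiction proves the claim, and (a). \qed

\section{Real weights: proof of (b)}\label{sec:b}

Here $\lambda<0$, and we take $\mu\in(-1,1)$. We use Dancer's continuation theorem \cite{Dancer}, \cite[Thm.~9.1.1]{BT} in its implicit function form; see also~\cite[App.~B]{CWW}.

\begin{Theorem}\label{thm:dancer}
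Let $X$ be a real Banach space, $U\subset\mathbb R\times X$ an open set, and $\mathcal F:U\to X$ a real analytic map whose derivative in $X$ is everywhere the identity plus a compact operator. Call a zero of $\mathcal F$ regular if this derivative is invertible. Every arc of regular zeros extends to a path of zeros, indexed by $\mathbb R$, that has an injective analytic reparametrisation near each point. Either this path is periodic, or it visits no regular zero twice and eventually leaves every compact subset of $U$, in both directions.
\end{Theorem}

Write $w=e^{i\theta}$, and view $\chi=1+2\sum_{n\ge1}\chi_n\cos n\theta$ as a $C^1$ function of $x=\cos\theta\in[-1,1]$. In this section, primes denote derivatives in $x$. Let $\psi_n$ be the Fourier coefficients of $\psi=1/\chi$. Equation~\eqref{E} says that $\chi_n=uq^n\psi_n/P_n$ and $s=2+\om-u\psi_0$. Adding the condition $I=\lambda u$, with $u\ne0$, gives $u=\lambda/(q\Sigma)$ and
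\begin{equation}\label{fix}
\chi_n=\frac{\lambda\,q^{n-1}\psi_n}{\Sigma\,P_n}\quad(n\ge1),\qquad\text{where}\quad\Sigma=\sum_{n\ge1}nq^{n-1}(1-q^{2n})\frac{\psi_n^2}{P_n^2}.
\end{equation}
We study this equation on $U=\{0<q/\mu<1,\ \chi>0,\ \chi'>0\}$. Implied constants depend only on $\om$ and $v$.

\smallskip\noindent{\bf Bounds.}
On $U$ we have $P_1>0$, and $P_n\ge(1-|\mu|)^2$ for $n\ge2$. The formula
\begin{equation}\label{ibp}
n\psi_n=\frac1\pi\int_0^\pi\psi'(\cos\theta)\sin\theta\sin n\theta\,d\theta
\end{equation}
gives $\psi_1<0$ and $|\psi_n|\le|\psi_1|$. We claim that $\Sigma\asymp\psi_1^2/P_1^2$. Only the lower bound for $q<0$ needs proof. In that case $\om>2$, so $P_1\le(1-|q|)^2$, and $P_n\ge1$ for even $n$. The total size of the negative terms, divided by the first term, is then at most $2|q|(1-|q|)/(1+|q|)^3\le1/2$.

Thus the right-hand side of~\eqref{fix} is analytic on $U$. Its derivative is compact because of the factor $q^{n-1}$. A solution satisfies
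\[
0<\chi_1\le1,\qquad\chi_n=O(|q|^{n-1}\chi_1),\qquad\chi_1|\psi_1|\asymp P_1 .
\]
So the solutions are uniformly bounded on a complex neighbourhood of $[-1,1]$. Since $\psi'=-\chi'/\chi^2$, formula~\eqref{ibp} gives $\chi_1=O(|\psi_1|)$. Hence
\begin{equation}\label{small}
|u|\asymp\chi_1^2=O(P_1).
\end{equation}

\smallskip\noindent{\bf Compactness.}
Consider solutions in $U$ along which $q$ tends to a limit other than $\mu$. A subsequence converges to an analytic non-decreasing function $\chi$. It is not constant, since $\chi_1|\psi_1|\asymp P_1$. So $\chi>0$ on $(-1,1]$, and $\psi_1$ stays bounded. If $\chi(-1)$ were $0$, then $\int d\theta/\chi$ would diverge at $\theta=\pi$, and Fatou's lemma would give $\psi_1\to-\infty$. Hence $\chi>0$, and the limit solves~\eqref{fix}.

Assume first that the limit $q$ is not $0$. We have
\[
\frac{q^{n-1}}{P_n}=\sum_{k\ge1}p_k\,(q^k)^{n-1},\qquad p_k=(q/\mu)^{k-1}(1+\mu^2+\cdots+\mu^{2k-2})>0 .
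\]
For real $0<|c|<1$, the $x$-derivative of $\sum c^{n-1}\psi_n\cos n\theta$ is $(c\sin\theta)^{-1}\sum n\psi_nc^n\sin n\theta$. The last sum is harmonic in $ce^{i\theta}$. It vanishes on the real diameter and has boundary values $\frac12\psi'\sin\theta$. By the maximum principle and Hopf's lemma, this derivative is negative on $[-1,1]$. Hence $\chi'>0$, and the limit lies in $U$.

If the limit is $q=0$, then $\chi=1+2\chi_1x$ and $\lambda=\chi_1\psi_1=\frac12\big(1-(1-4\chi_1^2)^{-1/2}\big)$. This has the unique solution $\chi_1=\sqrt v/(1+v)$, which is regular. So for small $q$, the solutions in $U$ form a single regular arc. It is the one given by Proposition~\ref{prop:origin}: put $z=-q\sqrt{r/q}\,w$ along $\Gamma$, note that $|r|<|z|<|q|$, and divide $\chi$ by its mean.

\smallskip\noindent{\bf Conclusion.}
Extend this arc by Theorem~\ref{thm:dancer}. One end of the path tends to $q=0$, so it is not periodic. The other end cannot return to the initial arc, so by compactness $q\to\mu$ along it. The functions $s,u,I,Y$ are analytic along the path, as we see by expressing them through~\eqref{fix}. A differential equation for $\Q$ therefore holds along the whole path.

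By~\eqref{small}, $\chi_1\to0$ as $q\to\mu$. Let $x_0=1+O(\chi_1^2)$ be the root of $(2+\om)x_0^2=sx_0+u$ near $1$. Then $y=\chi/x_0-1$ solves~\eqref{lind}, with $\sum|y_n|=O(\ep)$. Near $q=\mu$ we have $\delta/d_n=O(|q|^{|n|})$ uniformly. So for small $\ep$, the system~\eqref{lind} is an analytic contraction for $y/\ep$ on any given large ball of $\ell^1$. Its formal solution thus converges and equals $y$. Hence $\tPhi$ is D-algebraic, contradicting Proposition~\ref{prop:companion}. \qed

\section{Small values of $v$: proofs of (c) and (d)}\label{sec:cd}

In this section $|\om|\le1$ and $|\lambda|=|v|<1$ in $\K$. Elements of $\cR$ have Gauss norm at most $1$. So the series~\eqref{Phi} converges in this norm, and its Taylor expansion at $0$ satisfies~\eqref{param2}. We assume that $\Q$ is D-algebraic. Then so is $\Phi$, as an element of the completion of $\K(\ka)$.

\subsection{Near the lines $\om=0$ and $\om=1$}
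Let $0<|\om-\om_0|<1$ with $\om_0\in\{0,1\}$. Let $n$ be a large prime and $\zeta$ a root of unity of order $n$. In the next lemma, $\om$ is again an indeterminate.

\begin{Lemma}\label{lem:melnikov}
There are $A_\pm,B_\pm\in\Lambda[[\nu]]$ with $\phi_\pm\equiv(\om-\om_0)A_\pm+\Delta B_\pm$ modulo $\nu^{N-n}$. At $\om=\om_0$, $\ka=\zeta$, $\nu=0$, the values of $A_\pm$ are units of $\zs[\zeta,1/n]$.
\end{Lemma}
\begin{proof}
Write $a=1+\mathsf x$ and $b=1+\mathsf y$. The map $T$ preserves $(ab-u)(s-a)(s-b)$ if $\om=0$, and $(ab-u)(s-a-b)$ if $\om=1$; these invariants underlie~\cite[Sec.~5]{BE25}. Their quadratic part at the fixed point is a multiple of $J$, and does not vanish at $\ka=\zeta$. Average the invariant over the rotations of order $n$, and write the result as $k(J)+k_+(J)\xi^n+k_-(J)\eta^n+O_{2n}$. By~\eqref{nf},
\[
k'\phi_\pm+(\hat q^{\,\pm n}-1)k_\pm\equiv0\pmod{J^{N-n}}.
\]
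The quotient of $\Lambda[[\nu]]$ by $(\om-\om_0,\Delta,\nu^{N-n})$ is $\zs[\zeta,1/n][\nu]/(\nu^{N-n})$, where $k'$ is not a zero divisor. This proves the first statement.

For the second, by Lemma~\ref{lem:structure} we must show that $\partial_\om c_n$ is a unit at $\om_0$. Set $\ka=\zeta$, let $\chi=1+w+\cdots+\Pi_{n-2}w^{n-2}$, and consider
\[
S=[w^n]\Big(\chi(w)\chi(\zeta w)+\frac\om2\chi^2-s\chi-u\log\chi\Big).
\]
The two sides of~\eqref{E} differ by $\mathcal E=-c_nw^{n-1}+O(w^n)$. Since $\zeta^n=1$, a variation $\dot\chi$ changes $S$ by $[w^n]\dot\chi\,\mathcal E$. Taking $\dot\chi=w\chi'$ gives $nS=-c_n$, while $\dot\chi=\partial_\om\chi=O(w^2)$ contributes nothing. As $\partial_\om s=2$ and $\partial_\om u=-1$, we get
\[
\partial_\om c_n=-n\,[w^n]\big(\chi^2/2-2\chi+\log\chi\big).
\]
The bracket is a constant plus $O((\chi-1)^3)$, so it does not matter that $\chi$ was truncated.

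At $\om=\om_0$, the series $1+\Pi$ is the rational function known from the study of distances in maps~\cite{BDG}. With $\ell=4-\om_0$ and $w=-(1-\ka)(1-\ka^{\ell-1})z$, partial fractions show that~\eqref{E} is solved by
\[
1+\Pi=\frac{(1-z)(1-\ka^\ell z)}{(1-\ka z)(1-\ka^{\ell-1}z)}=1+\frac{A}{1-\ka z}-\frac A{1-\ka^{\ell-1}z},\qquad A=\frac{(1-\ka^{-1})(1-\ka^{\ell-1})}{1-\ka^{\ell-2}}.
\]
At $\ka=\zeta$, the coefficient of $z^n$ is $0$ in this series and in its logarithm, and $2nA^2$ in its square. Hence $\partial_\om c_n=-n^2A^2(z/w)^n$, which is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Set $\nu=-\lambda g(\ka)$ in~\eqref{structure}. Then $\Delta$ is a unit of $\cO[[\ka-\zeta]]$ times $X=\ka-\ka_*$, for some $\ka_*$ in the residue disc of $\zeta$. The completion of $\K(\ka)$ embeds isometrically in the ring of series $\sum_{i\in\zs}a_iX^i$ with bounded coefficients tending to $0$ as $i\to-\infty$. In this ring,
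\[
\Phi=\Phi_0+\frac{c'}X+\frac c{X^2}+O(|v|^N),\qquad\Phi_0\in\cO[[X]],\quad|c|,|c'|\le|v|^n.
\]
For large $n$, the functions $g$ and $\Psi_2$ are units on the disc. So at $\ka_*$ we have $|\nu|=|v|$. We also have $|h|=|2|$, because $h\equiv2\sum_{k<n}\binom k2\Psi_k\nu^{k-2}$ modulo $\nu^{n-2}$. Lemma~\ref{lem:melnikov} gives $|\phi_\pm|=|\om-\om_0|$. Thus
\[
|c|=|2|\,|\om-\om_0|^2\,|v|^n .
\]

Let $\Pol=0$ be the equation of $\Phi$, of order $d$, scaled to have coefficients in $\cO$. Let $\gamma>0$ be the norm of its separant at $\Phi$. This separant is at distance less than $\gamma$ from a fixed rational function, which for large $n$ has no zero or pole in the disc. Hence the separant at $\Phi_0$ has absolute value $\gamma$ at $X=0$. Now expand $\Pol$ around $\Phi_0$. Terms of degree at least two in $\Phi-\Phi_0$ have norm at most $|v|^{2n}\le|v|^N$. The coefficient of $X^{-d-2}$ then gives
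\[
\gamma\,|(d+1)!|\,|c|\le|v|^N .
\]
This fails for large $n$, since $N-n\to\infty$.
\end{proof}

\subsection{Crossing a residue disc}
We finally prove (d). By (a), we may assume that $\om$ is an algebraic integer. Take a $p$-adic absolute value with $|v|\le|p|$, and let $m$ be the order of $\mu$ in the residue field. If $m(p-1)<4$, then $(p,m)$ is $(2,1)$, $(2,3)$ or $(3,1)$. In these cases $\om$ reduces to $0$ or $1$, and (c) applies. So assume that $m(p-1)\ge4$.

We shall move from the Gauss norm to the point $\mu$, through the norms $\|\cdot\|_\rho$ centred at $\mu$. We use the variable $q$, in which the poles have small order. The residue disc of $\mu$ contains one root of unity $\zeta_0$ of order $m$. Its other roots of unity $\zeta$ have orders $n(\zeta)=mp^j\ge5$, with $j\ge1$. Taking the product over the latter, set
\[
B(\rho)=\prod_{\zeta\ne\zeta_0}\max(\rho,|\mu-\zeta|)^{-2/n(\zeta)} .
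\]

\begin{Lemma}\label{lem:bruno}
The coefficients of $\ep^k$ in $y/\ep$ and $\Theta$ have norm at most $B(\rho)^k$, and $\|g\|_\rho\le\rho$. Moreover $\vartheta:=\sup_{0<\rho\le1}|v|\,\rho\,B(\rho)^2<1$.
\end{Lemma}
\begin{proof}
Write such a coefficient as $\sum_i\delta(q)^iC_i(q)$, where $C_i$ is an integer form of degree $i$ in the $1/d_n$. Then $\|C_i\|_1\le1$. As $\om$ is an indeterminate in Lemma~\ref{lem:order}, each $C_i$ has a pole of order at most $2k/n(\zeta)$ at $\zeta\neq\zeta_0$. If $m\ge3$, its pole at $\zeta_0$ has order at most $i$, and $\|\delta\|_\rho=\rho\le\|q-\zeta_0\|_\rho$. If $m\le2$, this order is at most $2i$, but then $|\mu^{-1}-\zeta_0|=|\mu-\zeta_0|$ and $\|\delta\|_\rho\le\rho\,\|q-\zeta_0\|_\rho$. In both cases $\delta^i$ compensates for the pole at $\zeta_0$, and~\eqref{mono} gives the first bound. The bound on $g$ follows from those on $\delta$, since $p$ is odd when $m\le2$.

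Next, $\log B(\rho)=2\int_\rho^1\mathsf m(x)\,dx/x$, where $\mathsf m(x)$ is the sum of $1/n(\zeta)$ over the $\zeta\ne\zeta_0$ with $|\zeta-\mu|\le x$. Let $r_j=|p|^{1/(p^{j-1}(p-1))}$. For $x<r_1$ there is at most one such $\zeta$, so $\mathsf m(x)\le1/5$. For $r_j\le x<r_{j+1}$, the roots of unity in the disc of radius $x$, if any, form a coset of the group of order $p^j$. Then $\mathsf m(x)=j(p-1)/(mp)$ if this coset contains $\zeta_0$, and $\mathsf m(x)\le1/(mp)$ otherwise. Hence
\[
B(r_1)^2\le\prod_{j\ge1}r_j^{-4(p-1)/(mp)}=|p|^{-4/(m(p-1))}\le|p|^{-1}.
\]
The continuous function $|v|\rho B(\rho)^2$ is therefore increasing on $(0,r_1]$, at most $\rho$ on $[r_1,1]$, and equal to $|v|$ at $\rho=1$. So $\vartheta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
The condition $I=\lambda u$ reads $I/((q^{-1}-q)\Theta)=-\lambda g(q)$. Solving it for $\ep^2$ turns $\Theta$ and $Y/(q^{-1}-q)$ into series in $\lambda g(q)$ with coefficients in $\cR$. By Lemma~\ref{lem:bruno}, their $k$th terms have norm at most $\vartheta^k$ for every $\rho$. These terms have a pole of order $O(k)$ at $\zeta_0$, and of order at most $4k/n(\zeta)$ at $\zeta\ne\zeta_0$.

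By~\eqref{param2}, $Y$ is a D-algebraic function of $D=\delta(q)\Theta$ near $q=0$. After clearing denominators, its equation is a polynomial in $q$, the two series above and their $q$-derivatives. Expand it as $\sum_kG_k$, according to the degree in $\lambda$ coming from these series, and let $S_\ell=\sum_{k\le\ell}G_k$. There is a constant $C$ such that:
\begin{itemize}
\item $\|G_k\|_\rho\le C\rho^{-C}\vartheta^k$ for all $k$ and $\rho$;
\item for $\ell\ge2$, $S_\ell$ has at most $C\ell\log\ell$ poles in the residue disc, counted with multiplicity.
\end{itemize}
Indeed, apart from $\zeta_0$, only the orders $mp^j\le4\ell$ occur. Each provides fewer than $p^j$ poles, of multiplicity at most $4\ell/(mp^j)+O(1)$.

The function $\gamma(\rho)=\lim_\ell\|S_\ell\|_\rho$ is continuous on $(0,1]$. The equation holds at $q=0$, so $\gamma(1)=0$. We show that $\gamma$ vanishes identically, by an argument modelled on the quasi-analyticity theorems of Bernstein and Beurling~\cite{Koosis}. Suppose that $\gamma(\rho_0)>0$. For large $j$, let $\rho_j$ be the least $\rho>\rho_0$ with $\gamma(\rho)=\vartheta^{2^j}$. These radii increase. Take $\ell=2^{j+2}$. At $\rho_j$ and $\rho_{j+1}$ the tail of the series is smaller than $\gamma$, so that $\|S_\ell\|_\rho=\gamma(\rho)$ there. By~\eqref{mono},
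\[
\vartheta^{-2^j}\le(\rho_{j+1}/\rho_j)^{C\ell\log\ell}.
\]
Hence $\log(\rho_{j+1}/\rho_j)\ge c/j$ for some $c>0$. Since $\sum1/j$ diverges and $\rho_j\le1$, this is impossible.

For small $\rho$, the disc $|q-\mu|\le\rho$ contains no root of unity. So $\gamma(\rho)=0$ means that the Taylor series of $\sum G_k$ at $\mu$ vanishes. At this point $D$ and $\ka-\mu$ are local coordinates, and $Y=(\ka^{-1}-\ka)\tPhi$. Thus $\tPhi$ is D-algebraic, contradicting Proposition~\ref{prop:companion}.
\end{proof}

\section{Final remarks}\label{sec:final}

Two obstacles separate Theorem~\ref{thm:main} from a classification of all complex weights.

The first is continuation. Proposition~\ref{prop:companion} holds for every $v\ne0,1$. For $\om\notin2\cos(\pi\qs)$, it would thus suffice to join $O$ to $O'$ along $\Gamma$ for a single absolute value, of our choice. We do not know how to do this at $(\om,v)=(3,-1)$, for example.

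The second concerns $\om\in2\cos(\pi\qs)$, where $\mu$ is a root of unity. The proof of Proposition~\ref{prop:companion} breaks down there, as it must for $\om=0$ and $\om=1$. Only case (c) is then available. The simplest series with non-negative integer weights that we leave undecided is $\Q(t,2,3)$.

\begin{thebibliography}{99}
\bibitem{ADS} M. Albenque, E. Duchi and J. Schabanel, A tree bijection for Eulerian orientations on quartic maps, arXiv:2607.22208.
\bibitem{BBM} O. Bernardi and M. Bousquet-M\'elou, Counting coloured planar maps: differential equations, \emph{Comm. Math. Phys.} 354 (2017).
\bibitem{BBDP} N. Bonichon, M. Bousquet-M\'elou, P. Dorbec and C. Pennarun, On the number of planar Eulerian orientations, \emph{European J. Combin.} 65 (2017).
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{BE20} M. Bousquet-M\'elou and A. Elvey Price, The generating function of planar Eulerian orientations, \emph{J. Combin. Theory Ser. A} 172 (2020).
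\bibitem{BE25} M. Bousquet-M\'elou and A. Elvey Price, Refined enumeration of planar Eulerian orientations, arXiv:2503.15046.
\bibitem{BDG} J. Bouttier, P. Di Francesco and E. Guitter, Geodesic distance in planar graphs, \emph{Nuclear Phys. B} 663 (2003).
\bibitem{Budd} T. Budd, Discrete flat disks: rigid quadrangulations, arXiv:2509.24785.
\bibitem{BT} B. Buffoni and J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.
\bibitem{CWW} R. M. Chen, S. Walsh and M. H. Wheeler, Global bifurcation for monotone fronts of elliptic equations, arXiv:2005.00651.
\bibitem{Dancer} E. N. Dancer, Global structure of the solutions of non-linear real analytic eigenvalue problems, \emph{Proc. London Math. Soc.} 27 (1973).
\bibitem{EZ} A. Elvey Price and P. Zinn-Justin, The six-vertex model on random planar maps revisited, \emph{J. Combin. Theory Ser. A} 196 (2023).
\bibitem{GE} A. J. Guttmann and I. G. Enting, Solvability of some statistical mechanical systems, \emph{Phys. Rev. Lett.} 76 (1996).
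\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem{Kostov} I. K. Kostov, Exact solution of the six-vertex model on a random lattice, \emph{Nuclear Phys. B} 575 (2000).
\bibitem{KR} C. Krattenthaler and T. Rivoal, Arithmetic properties of the Taylor coefficients of differentially algebraic power series, arXiv:2502.09259.
\bibitem{LLQS} J. Li, Y. Li, Y. Qi and H.-Y. Sun, Differential transcendence and non-holonomicity of the three-dimensional Ising model, arXiv:2612.02396.
\bibitem{LT} R. Luo and J. Tian, Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field, arXiv:2611.08033.
\bibitem{Rech} A. Rechnitzer, Haruspicy 2: the anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J. Combin. Theory Ser. A} 113 (2006).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
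\end{thebibliography}
\end{document}
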